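\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\renewcommand{\S}{\mathbb S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\skw}{skew}
\DeclareMathOperator{\tr}{tr}

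\title{Rotation of spheres in lattice suspensions and\\ non-existence of mean-field models up to close packing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the angular velocity that a prescribed strain induces on a lattice of torque-free spheres in a Stokes flow, for every lattice and every radius up to contact. This coupling vanishes identically for the three cubic lattices. For every other lattice it vanishes for at most finitely many radii, and such exceptional radii do occur. On the torus for which H\"ofer, Mecherbet and Schubert found a rotation of small spheres, we prove that spheres of every admissible radius rotate, all in the same direction. We deduce that the particle orientations have no mean-field limit at any volume fraction below the close-packing density $\pi/\sqrt{18}$.
\end{abstract}

\section{Introduction}

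In kinetic models of Doi type, a suspended particle turns according to the gradient of a macroscopic fluid velocity. For uniformly distributed spheres in a pure straining flow, such a model predicts no rotation. However, the rotation that one particle induces on another is governed by a kernel of homogeneity $-3$. The arrangement of the nearest particles therefore matters even when their number is large.

H\"ofer, Mecherbet and Schubert \cite{HMS} made this objection rigorous for the strain $A_0=e_1\otimes e_2+e_2\otimes e_1$. They showed that a sphere of radius $R$ does not rotate on the cubic torus, whereas on $(\R/4\Z)\times(\R/2\Z)^2$ the flow satisfies
\begin{equation}\label{eq:HMS}
\curl u(0)=\frac{\bar c}{16}R^3e_3+O(R^4).
\end{equation}
They obtained $\bar c>0$ by a computer summation, and concluded that the orientations have no mean-field limit when the volume fraction tends to zero. Subsequently, Duerinckx \cite{Due} justified Doi-type models to first order in the volume fraction for the spatial density. G\'erard-Varet and H\"ofer \cite{GH} identified the missing first-order term for the orientations in stationary ergodic configurations. All these results concern vanishing volume fraction.

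Periodic suspensions are also a classical subject in fluid mechanics. Building on \cite{Has}, the effective viscosity of cubic arrays was computed in \cite{ZAB,NK}, including the dilute and the nearly touching regimes. A framework for general lattices is given in \cite{AZB}, and a rigorous dilute expansion of the viscosity in \cite{GHi}.

The aim of this paper is to remove from \cite{HMS} both the smallness of the particles and the special choice of the lattice. We show that the angular velocity is analytic in $R$ all the way to contact, and that near contact it is dictated by the shortest lattice vectors. These vectors are isotropically distributed only for cubic lattices.

\subsection{Statement of the main results}

Let $\Lambda\subset\R^3$ be a lattice and let $V$ be the volume of $\T_\Lambda=\R^3/\Lambda$. We set
\[
d=\min_{y\in\Lambda\setminus\{0\}}|y|,\qquad \cM=\{y/d:\ y\in\Lambda,\ |y|=d\}.
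\]
We call $\Lambda$ \emph{cubic} if, up to rotation and dilation, it is the simple, the body-centred or the face-centred cubic lattice. We write $B_R=B_R(0)$, $v=|B_R|$, $(\nabla u)_{ij}=\partial_ju_i$, $Du=\sym\nabla u$, $W_\omega x=\omega\wedge x$ and $[A,L]=AL-LA$. The space of symmetric trace-free matrices is $\Sym_0(3)$.

For $0<R<d/2$ and $A\in\Sym_0(3)$, let $u\in H^1(\T_\Lambda)$ be the weak solution with mean zero of
\begin{equation}\label{eq:u}
\left\{\begin{aligned}
-\Delta u+\nabla p=0,\quad \dv u&=0&&\text{in }\T_\Lambda\setminus B_R,\\
Du&=A&&\text{in }B_R,\\
\int_{\partial B_R}\sigma[u]n\dd S=\int_{\partial B_R}x\wedge\sigma[u]n\dd S&=0,
\end{aligned}\right.
\end{equation}
where $\sigma[u]=2Du-p\Id$. The angular velocity
\[
\omega=\tfrac12\curl u(0)=:\Gamma(\Lambda,R)A
\]
defines a linear map $\Gamma(\Lambda,R)\colon\Sym_0(3)\to\R^3$.

Let $g_t$ be the heat kernel of $\R^3$ and $\vartheta_t(z)=\sum_{y\in\Lambda\setminus\{0\}}g_t(z-y)$. For $|z|<d$ and $P\in\R^{3\times3}$ we define, summing over repeated indices,
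\begin{equation}\label{eq:kernels}
\begin{gathered}
\cG(z)=\int_0^\infty\Big(\vartheta_t(z)-\frac1V\Big)\dd t,\qquad L=-\nabla^2\cG(0),\\
(\cK(z)P)_{ij}=-(P\nabla^2\cG(z))_{ij}-\int_0^\infty t\,P_{kl}\,\partial_i\partial_j\partial_k\partial_l\vartheta_t(z)\dd t.
\end{gathered}
\end{equation}
Thus $\cG$ is the regular part of the Green function of $-\Delta$ on $\T_\Lambda$.

\begin{thm}\label{th:main}
\begin{enumerate}[(i)]
\item The map $\Gamma$ is continuous in $(\Lambda,R)$. For every $\Lambda$ it is real analytic in $R\in[0,d/2)$. As $R\to0$, locally uniformly in $\Lambda$,
\begin{equation}\label{eq:dilute}
W_\omega=\frac52v\,[A,L]-\frac{25}2v^2\,[\sym(\cK(0)A),L]+O(R^8|A|).
\end{equation}
\item For every $\delta>0$ there are $C,\eps_0>0$ with the following property. If $\Lambda$ has no vector with length in $(d,(1+\delta)d)$, and $2R=(1-\eps)d$ with $0<\eps<\eps_0$, then
\begin{equation}\label{eq:contact}
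|\omega|\le C|A|,\qquad \Big|\sum_{y\in\cM}y\wedge(Ay+\omega\wedge y)\Big|\le\frac{C|A|}{|\log\eps|}.
\end{equation}
\item If $\Lambda$ is cubic, then $\Gamma(\Lambda,R)=0$ for all $R\in(0,d/2)$. If $\Lambda$ is not cubic, then $\Gamma(\Lambda,R)\ne0$ for all but finitely many $R\in(0,d/2)$.
\item For every $\phi\in(0,\pi/\sqrt{27})$ there are a non-cubic lattice $\Lambda$ and $R<d/2$ such that $v/V=\phi$ and $\Gamma(\Lambda,R)=0$.
\end{enumerate}
\end{thm}

By (iv), the exceptions in (iii) cannot be removed in general. Our second theorem removes them for a family of tori which contains the one in \eqref{eq:HMS}. For a rectangular lattice, $L$ is diagonal and we denote its entries by $L_1,L_2,L_3$.

\begin{thm}\label{th:rect}
Let $\Lambda=a_1\Z\times a_2\Z\times a_3\Z$. Then $\Gamma(\Lambda,R)A_0=\gamma(R)e_3$ for a scalar function $\gamma$, which vanishes identically if $a_1=a_2$.
\begin{enumerate}[(i)]
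\item We have $\gamma(R)=\frac52(L_1-L_2)v+O(R^6)$, and $L_1-L_2$ has the sign of $a_1-a_2$.
\item If $a_1\ge2a_2$ and $a_2=a_3$, then
\[
\gamma(R)>0\quad\text{for all }0<R<a_2/2,\qquad \lim_{R\to a_2/2}\gamma(R)=1,
\]
and the coefficient of $R^6$ in the Taylor series of $\gamma$ is negative.
\end{enumerate}
\end{thm}

We apply these results to the particle model of \cite{HMS}. Consider $N$ balls $B_i=B_{R_N}(X_i)$ with fixed centres in $\T=\R^3/\Z^3$ and with $d_{\min}=\min_{i\neq j}|X_i-X_j|>2R_N$. Their volume fraction is $\phi_N=\frac{4\pi}3NR_N^3$ (the factor $4\pi/3$ is omitted in \cite{HMS}). Let $u$ solve the Stokes equations outside the balls, with $Du=\phi_N^{-1}A$ in each ball and with no force and no torque on any of them. The orientations $\xi_i\in\S^2$ and the empirical measure are given by
\[
\dot\xi_i=\tfrac12\curl u(X_i)\wedge\xi_i,\qquad f_N(t)=\frac1N\sum_i\delta_{X_i}\otimes\delta_{\xi_i(t)}.
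\]
We denote by $\cW_\infty$ the $\infty$-Wasserstein distance.

\begin{cor}\label{cor:main}
Let $A\in\Sym_0(3)\setminus\{0\}$, let $\nu$ be a smooth positive probability density on $\S^2$, and assume that $\phi_N\to\phi\in[0,\pi/\sqrt{18})$. There is a connected set $\cO\subset\R^3$ with more than one point such that, for every $\omega\in\cO$, one can choose centres and initial orientations for all large $N$ with the following properties.
\begin{enumerate}[(i)]
\item $d_{\min}\ge2R_N+cN^{-1/3}$ for some $c>0$.
\item $\cW_\infty(f_N(0),1\otimes\nu)\to0$.
\item For every $T>0$, $\ \sup_{t\in[0,T]}\cW_\infty\big(f_N(t),1\otimes(\nu\circ e^{-tW_\omega})\big)\to0$.
\end{enumerate}
If $\phi=0$ and $A$ has simple eigenvalues, as $A_0$ does, one can take $\cO=\R^3$.
\end{cor}

We add some comments on these statements.
\begin{itemize}
\item If $\nu$ has no rotational symmetry, different $\omega$ give different limits. One initial density thus leads to a continuum of evolutions, which excludes any mean-field model. Apart from the endpoint, the range of $\phi$ is the largest possible, since $\pi/\sqrt{18}$ is the maximal density of a sphere packing \cite{Hal}.
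\item On the torus in \eqref{eq:HMS}, Theorem~\ref{th:rect} gives $\curl u(0)\cdot e_3>0$ on the entire range $0<R<1$, with limit $2$ at contact. The error in \eqref{eq:HMS} is exactly of order $R^6$, and Lemma~\ref{le:sums} gives $\bar c=24.2\ldots$. Beyond elementary arithmetic, the proof uses only two tabulated values of the zeta function of $\Z^2$.
\item We do not determine the sign of $\gamma$ at intermediate radii for the remaining rectangular tori. We expect that it is always the sign of $a_1-a_2$.
\item The polarization fields in Section~\ref{sec:first} and the lower energy bounds in Section~\ref{sec:rect} follow the method of Hashin and Shtrikman \cite{HS}. The test fields in Section~\ref{sec:second} are those of lubrication theory. See \cite{HK} for its justification for two bodies and \cite{BBP} for its use in networks of particles.
\end{itemize}

\section{Proof of Corollary \ref{cor:main}}

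By uniqueness in \eqref{eq:u}, we have for $s>0$ and $Q\in SO(3)$
\begin{equation}\label{eq:equiv}
\Gamma(sQ\Lambda,sR)A=Q\,\Gamma(\Lambda,R)(Q^\top AQ).
\end{equation}
For a lattice with $V=1$ and for $R<d/2$, set $\hat\Gamma(\Lambda,v)=v^{-1}\Gamma(\Lambda,R)$. By Theorem~\ref{th:main}(i), this map extends continuously to $v=0$, where $\omega=\hat\Gamma(\Lambda,0)A$ is given by $W_\omega=\frac52[A,L]$.

\emph{Step 1: every vector $\omega=\hat\Gamma(\Lambda,\phi)A$ is attained.}
We use the following consequence of the equidistribution theorem of Linnik and Skubenko \cite{LS} (see also \cite{GO}): for every $g\in SL_3(\R)$ there are integer matrices $M_N$ with $\det M_N=N$ and $N^{-1/3}M_N\to g$. Along a subsequence, this already follows from the density of $SL_3(\mathbb Q)$.

Write $\Lambda=g^{-1}\Z^3$ and $\Lambda_N=M_N^{-1}\Z^3$, and let the $X_i$ be the $N$ points of $\Lambda_N/\Z^3$. Since $N^{1/3}\Lambda_N\to\Lambda$, item (i) holds and the centres equidistribute in $\T$. By uniqueness the flow is $\Lambda_N$-periodic. Hence all particles have the angular velocity
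\[
\omega_N=\hat\Gamma(N^{1/3}\Lambda_N,\phi_N)A\to\omega.
\]
Sample the initial orientations independently from $\nu$. Then $f_N(0)$ almost surely converges weakly to $f^0=1\otimes\nu$. To obtain (ii), fix $r>0$ and let $F^r$ be the $r$-neighbourhood of a non-empty closed set $F$. As $\T\times\S^2$ is connected and $\nu>0$, we have $f^0(F^{2r})\ge\min\{1,f^0(F^r)+c(r)\}$ with $c(r)>0$. Convergence in the Prokhorov metric thus gives $f_N(0)(F)\le f^0(F^{2r})$ for all $F$ when $N$ is large. By Strassen's theorem, $\cW_\infty(f_N(0),f^0)\le2r$. Finally, the distance in (iii) is at most $\cW_\infty(f_N(0),f^0)+t|\omega_N-\omega|$.

\emph{Step 2: there is a lattice with $\hat\Gamma(\Lambda,\phi)\ne0$.}
For $\phi=0$ this follows from Theorem~\ref{th:rect}(i). For $\phi>0$ define $R$ by $|B_R|=\phi$, so that $(2R)^3<\sqrt2$. Consider the lattice of covolume one generated by
\[
ae_1,\qquad ae_2,\qquad (a/2,a/2,a^{-2}).
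\]
If $a^3<\sqrt2$, its shortest vectors are $\pm ae_1$ and $\pm ae_2$. Theorem~\ref{th:main}(ii) applies with a fixed $\delta$ as $a\downarrow2R$. For $A'=e_1\otimes e_3+e_3\otimes e_1$ we have $\sum_{y\in\cM}y\wedge A'y=-2e_2$. Hence $\Gamma(\Lambda,R)A'\ne0$ for $a$ close to $2R$.

\emph{Step 3: the set $\cO$.}
With this lattice, let $\cO=\{\hat\Gamma(Q\Lambda,\phi)A:Q\in SO(3)\}$, which is connected. The representation of $SO(3)$ on $\Sym_0(3)$ is irreducible, so the matrices $Q^\top AQ$ span $\Sym_0(3)$. By \eqref{eq:equiv}, $\cO\ne\{0\}$. The Haar average of $\hat\Gamma(Q\Lambda,\phi)$ is an equivariant map $\Sym_0(3)\to\R^3$ and therefore vanishes. So $\cO$ is not a single point.

If $A$ has simple eigenvalues, $L\mapsto[A,L]$ maps $\Sym_0(3)$ onto the skew-symmetric matrices. The last assertion then follows from Step 1 and Lemma~\ref{le:theta}. \qed

\section{Proof of Theorem \ref{th:main}}

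Throughout, test fields are periodic and divergence-free, and $\|\cdot\|$ is the norm of $L^2(\T_\Lambda)$. For a trace-free matrix $G$, let $u_G$ minimize $\|\nabla u\|$ among test fields with $u=Gx$ in $B_R$. Such fields exist, since $Gx=\curl(-\frac13x\wedge Gx)$ and the potential can be cut off. Define
\[
E(G,G')=\int_{\T_\Lambda}\nabla u_G:\nabla u_{G'}\dd x,\qquad\text{so that}\quad E(G,G)\ge v|G|^2.
\]
For test fields, $\int\nabla u:\nabla\varphi=2\int Du:D\varphi$. The weak form of \eqref{eq:u} says that this vanishes whenever $D\varphi=0$ in $B_R$. Hence $u=u_{A+W_\omega}$ up to a constant, and $\omega$ is the unique solution of
\begin{equation}\label{eq:torque}
E(A+W_\omega,W)=0\qquad\text{for all skew-symmetric }W.
\end{equation}

\subsection{Proof of the first item}\label{sec:first}

The integrals in \eqref{eq:kernels} converge uniformly on a complex neighbourhood of each compact subset of $B_d$, and locally uniformly in $\Lambda$. For small $t$ this follows from Gaussian decay. For large $t$ it follows from $\nabla^jg_t=O(t^{-(3+j)/2})$ and from the Fourier series
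\[
\Theta_t(z):=g_t(z)+\vartheta_t(z)=\frac1V\sum_{k\in2\pi\Lambda^*}e^{ik\cdot z-t|k|^2}.
\]
Thus $\cG$ and $\cK$ are even, real analytic in $B_d$, and continuous in $\Lambda$. The heat equation gives $\Delta\cG=1/V$. In particular $\nabla^2\cG$ is harmonic and $\tr L=-1/V$.

Let $\cH$ be the Hilbert space of gradients of divergence-free fields in $H^1(B_R)$, with the mean-square norm. By dilation we regard it as independent of $R$. For $\tau\in\cH$, let $U_\tau$ be the test field, unique up to constants, with
\begin{equation}\label{eq:Utau}
\int_{\T_\Lambda}\nabla U_\tau:\nabla\varphi\dd x=\int_{B_R}\tau:\nabla\varphi\dd x\qquad\text{for all test fields }\varphi.
\end{equation}
Set $M_R\tau=\nabla U_\tau|_{B_R}$. Let $M_0$ be the same operator with $\R^3$ in place of $\T_\Lambda$, which does not depend on $R$.

These operators are self-adjoint on $\cH$, and they are coercive. Indeed, cutting off a vector potential yields a divergence-free $\varphi$, supported in $B_{d/2}$, with $\nabla\varphi=\tau$ in $B_R$ and $\|\nabla\varphi\|\le C_R\|\tau\|_{L^2(B_R)}$. Then \eqref{eq:Utau} gives
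\[
\int_{B_R}\tau:M_R\tau\dd x=\|\nabla U_\tau\|^2\ge C_R^{-2}\|\tau\|_{L^2(B_R)}^2,
\]
and the same argument applies to $M_0$.

For $\tau=M_R^{-1}G$, the field $U_\tau$ has gradient $G$ in $B_R$ and is orthogonal to all test fields that vanish there. So it equals $u_G$ up to a constant, and
\begin{equation}\label{eq:EM}
E(G,G')=v\,\langle M_R^{-1}G,G'\rangle_{\cH}.
\end{equation}

Both on $\T_\Lambda$ and on $\R^3$, the map $\tau\mathbf 1_{B_R}\mapsto\nabla U_\tau$ has the Fourier multiplier
\[
P\mapsto\frac{Pk\otimes k}{|k|^2}-\frac{(k\cdot Pk)\,k\otimes k}{|k|^4},\qquad k\ne0.
\]
We insert $|k|^{-2}=\int_0^\infty e^{-t|k|^2}\dd t$ and $|k|^{-4}=\int_0^\infty te^{-t|k|^2}\dd t$ and subtract the two kernels. This gives
\begin{equation}\label{eq:MR}
M_R\tau(x)=M_0\tau(x)+\int_{B_R}\cK(x-x')\tau(x')\dd x'.
\end{equation}
After dilation to $B_1$, the last operator has the kernel $R^3\cK(R(x-x'))$. Hence, in operator norm, $M_R$ is real analytic in $R\in[0,d/2)$ and continuous in $(\Lambda,R)$. It is invertible for each such $R$, so $M_R^{-1}$ has the same properties. By \eqref{eq:torque} and \eqref{eq:EM}, so does $\omega$.

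It remains to prove \eqref{eq:dilute}. Inside a ball, its harmonic and biharmonic potentials are radial polynomials of degrees $2$ and $4$. So $M_0$ maps constants to constants, and acts on them as the angular mean of the multiplier:
\begin{equation}\label{eq:M0}
M_0P=\tfrac15\sym P+\tfrac13\skw P\qquad(\tr P=0).
\end{equation}
Being self-adjoint, $M_0$ also preserves the elements with mean zero.

Let $\tau=M_R^{-1}(A+W_\omega)$ and let $P$ be its mean. By \eqref{eq:torque} and \eqref{eq:EM}, $P$ is symmetric. We average \eqref{eq:MR} over $B_R$ and take the skew-symmetric part. Neither $M_0\tau$ nor the fourth-order term in $\cK$ contributes. The mean value property of $\nabla^2\cG$ then yields the exact identity
\begin{equation}\label{eq:exact}
W_\omega=-\skw\int_{B_R}\tau(x)\nabla^2\cG(x)\dd x.
\end{equation}

Let $|A|=1$ and $R\to0$. Then $\tau$ is bounded in $\cH$. Since $\cK(z)=\cK(0)+O(|z|^2)$, we have in $\cH$
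\[
A+W_\omega=\tfrac15P+v\cK(0)P+M_0(\tau-P)+O(R^5).
\]
The part with mean zero gives $\tau-P=O(R^5)$. The symmetric part of the mean gives
\[
P=5A-25v\sym(\cK(0)A)+O(R^5).
\]
On $B_R$, the function $\nabla^2\cG+L$ is $O(R^2)$ and has mean zero. So \eqref{eq:exact} becomes $W_\omega=\frac v2[P,L]+O(R^{10})$, which proves \eqref{eq:dilute}. \qed

\subsection{Proof of the second item}\label{sec:second}

We may assume $d=1$, so that $R=(1-\eps)/2$. In this subsection $\eps$ is small and all constants depend only on $\delta$. The energy $E(G,G)$ can be of order $1/\eps$, because fluid is squeezed out of the gaps. The next proposition shows that squeezing contributes only a bounded torque.

\begin{prop}\label{pro:contact}
For trace-free $G$ and skew-symmetric $W$,
\[
E(G,W)=\frac\pi4|\log\eps|\sum_{y\in\cM}Gy\cdot Wy+O(|G||W|).
\]
\end{prop}

\begin{proof}
Let $|G|,|W|\le1$ and $r_0=1/100$.

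\emph{Step 1: the flow in a gap.}
For $y\in\cM$, the ball $B_{4r_0}(y/2)$ meets only the particles centred at $0$ and $y$. We use positively oriented orthonormal coordinates $(x',z)$ with origin $y/2$ and $z$-axis along $y$, and write $r=|x'|$. In this ball the fluid occupies the region $|z|<H$, where
\[
H=\tfrac12-\sqrt{R^2-r^2},\qquad 2H=\eps+r^2/R+O(r^4).
\]
Let $N_y=\{r<r_0,\ |z|<H\}$ and write $Gy=(\zeta',\zeta_z)$. Define the $\R^2$-valued function
\[
\Psi=\begin{cases}
-\dfrac{\zeta'}4\Big(\dfrac{z^2}H+H\Big)+\dfrac{\zeta_z}8\,x'\Big(\dfrac{3z}H-\dfrac{z^3}{H^3}\Big),&|z|\le H,\\[2ex]
-\dfrac{\zeta'}2|z|+\dfrac{\zeta_z}4\,x'\operatorname{sgn}z,&|z|\ge H.
\end{cases}
\]
It is of class $C^{1,1}$. The field
\[
w=(w',w_z)=(\partial_z\Psi,-\dv'\Psi)=\curl(\Psi_2,-\Psi_1,0)
\]
equals $\mp Gy/2$ for $\pm z\ge H$. Therefore $\psi_y=G(x-y/2)+w$ equals $Gx$ in the first particle and $G(x-y)$ in the second.

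Write $f\in O_m$ if $|(\nabla')^j\partial_z^kf|\le C_{jk}H^{m-j/2-k}$ in $N_y$ for all $j,k$. Orders add under multiplication, and $x'\in O_{1/2}$, $z\in O_1$, $H^{\pm1}\in O_{\pm1}$. Hence $\Psi\in O_{1/2}$, $w'\in O_{-1/2}$ and $w_z\in O_0$. Since $\partial_z^2w'=-\frac34\zeta_zx'H^{-3}$, the pressure
\[
q=\frac34\zeta_z\int_r^{r_0}\frac{s\dd s}{H(s)^3}+\partial_zw_z
\]
satisfies
\begin{equation}\label{eq:residual}
-\Delta w+\nabla q=\big(-\Delta'w'+\nabla'\partial_zw_z,\ -\Delta'w_z\big)=O(H^{-3/2})\quad\text{in }N_y.
\end{equation}

\emph{Step 2: gluing.}
For one $y$ from each pair $\pm y\in\cM$, consider the potential
\[
\Xi_y=-\tfrac13(x-y/2)\wedge G(x-y/2)+(\Psi_2,-\Psi_1,0)
\]
of $\psi_y$. Let $\chi_y$ be a smooth cutoff which equals $1$ on $B_{2r_0}(y/2)$ and is supported in $B_{3r_0}(y/2)$. We extend both periodically, so that they are also defined near $-y/2$.

On $B_R\cap B_{3r_0}(\pm y/2)$, the potential $\Xi_y$ is a polynomial with bounded coefficients and with curl $Gx$. It differs there from $-\frac13x\wedge Gx$ by the gradient of a scalar polynomial. We cut off each of these scalar polynomials between the radii $3r_0$ and $4r_0$ and add their gradients to $-\frac13x\wedge Gx$. The result is a smooth potential $\Xi_0$ of $Gx$ which agrees with every $\Xi_y$ on $B_R\cap\operatorname{supp}\chi_y$.

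Let $r_1=\min\{\delta,r_0^2\}$. Let $\chi_0$ be the product of $1-\sum\chi_y$ with a smooth cutoff which equals $1$ on $B_{1/2}$ and is supported in $B_{1/2+r_1}$. If a point of $B_{1/2+r_1}$ lies in another particle $B_R(y)$, then $y\in\cM$, and by the parallelogram identity the point lies in $B_{2r_0}(y/2)$. So $\chi_0$ vanishes on all other particles. Consequently
\[
\psi_G=\curl\Big(\sum_{y\in\Lambda}(\chi_0\Xi_0)(\cdot-y)+\sum_{\text{pairs }\pm y\in\cM}\chi_y\Xi_y\Big)
\]
is a test field which equals $Gx$ in $B_R$ and $\psi_y$ in $N_y$. Outside the gaps $N_y$, its gradient is bounded and is supported in a set of bounded volume.

\emph{Step 3: the error has bounded energy.}
We claim that
\begin{equation}\label{eq:claim}
\Big|\int_{\T_\Lambda}\nabla\psi_G:\nabla\varphi\dd x\Big|\le C\|\nabla\varphi\|
\end{equation}
for every test field $\varphi$ that vanishes in $B_R$. By Step 2 it suffices to bound
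\[
\int_{N_y}\nabla w:\nabla\varphi\dd x=\int_{N_y}(\nabla w-q\Id):\nabla\varphi\dd x.
\]
The Poincar\'e inequality in $z$ gives $\|\varphi/H\|_{L^2(N_y)}\le C\|\nabla\varphi\|$. Split $\varphi=\chi\varphi+(1-\chi)\varphi$, where $\chi(r)$ is smooth, equal to $1$ for $r\le r_0/2$ and equal to $0$ for $r\geq r_0$. The second part contributes $O(\|\nabla\varphi\|)$, because $\nabla w$ and $q$ are bounded for $r\ge r_0/2$. In the first part we integrate by parts. By \eqref{eq:residual} it contributes at most
\[
C\int_{N_y}H^{-3/2}|\varphi|\dd x\le C\Big(\int_{N_y}H^{-1}\dd x\Big)^{1/2}\|\varphi/H\|_{L^2(N_y)}\le C\|\nabla\varphi\|.
\]
This proves \eqref{eq:claim}.

The field $u_G$ is orthogonal to all such $\varphi$. Taking $\varphi=u_G-\psi_G$, we find $\|\nabla(u_G-\psi_G)\|\le C$. Applying \eqref{eq:claim} to $\psi_W$, we then obtain
\[
E(G,W)=\int_{\T_\Lambda}\nabla u_G:\nabla\psi_W\dd x=\int_{\T_\Lambda}\nabla\psi_G:\nabla\psi_W\dd x+O(1).
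\]

\emph{Step 4: the leading term.}
Only the gaps contribute more than $O(1)$. Let $\tilde w$ be the field of Step 1 associated with $W$, and note that $Wy\perp y$. In $N_y$ we have $\nabla\psi_G=G+\nabla w$ and $\nabla\psi_W=W+\nabla\tilde w$. The terms containing a constant matrix are bounded by the divergence theorem, since $w$ and $\tilde w$ are bounded on $\partial N_y$.

The half-turn about the $z$-axis fixes the part of $w$ proportional to $\zeta_z$ and changes the sign of $\tilde w$. So this part does not contribute. The remaining part of $w$ is
\[
\Big(-\frac{z}{2H}\zeta',\ \frac{\zeta'\cdot\nabla'H}4\Big(1-\frac{z^2}{H^2}\Big)\Big).
\]
Apart from the $z$-derivative $-\zeta'/(2H)$ of its tangential components, all entries of its gradient are $O(H^{-1/2})$, hence bounded in $L^2(N_y)$. The same holds for $\tilde w$. Therefore
\[
\int_{N_y}\nabla w:\nabla\tilde w\dd x=Gy\cdot Wy\int_{r<r_0}\frac{\dd x'}{2H}+O(1)=\frac\pi2|\log\eps|\,Gy\cdot Wy+O(1).
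\]
The torus contains one gap for each pair $\pm y$, and the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}(ii)]
Let $\omega^*$ be the minimizer of least norm of $\eta\mapsto\sum_{y\in\cM}|Ay+\eta\wedge y|^2$. It satisfies
\[
\sum_{y\in\cM}y\wedge(Ay+\omega^*\wedge y)=0.
\]
Non-parallel elements of $\cM$ make an angle between $\pi/3$ and $2\pi/3$. So the non-zero eigenvalues of $\sum_{y\in\cM}(\Id-y\otimes y)$ are bounded below, and $|\omega^*|\le C|A|$.

Since $Gy\cdot W_\eta y=\eta\cdot(y\wedge Gy)$, Proposition~\ref{pro:contact} gives $|E(A+W_{\omega^*},W_\eta)|\le C|A||\eta|$ for all $\eta$. For $\eta=\omega-\omega^*$ we deduce from \eqref{eq:torque} that
\[
2v|\eta|^2\le E(W_\eta,W_\eta)=-E(A+W_{\omega^*},W_\eta)\le C|A||\eta|.
\]
Hence $|\omega|\le C|A|$. The second estimate in \eqref{eq:contact} now follows from \eqref{eq:torque} and Proposition~\ref{pro:contact} with $G=A+W_\omega$.
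\end{proof}

\subsection{Proof of the third item}\label{sec:third}

For cubic lattices we use the symmetry argument of \cite{HMS}. If $\Lambda$ is invariant under the half-turns about the coordinate axes, then \eqref{eq:equiv} implies
\begin{equation}\label{eq:ortho}
\Gamma(\Lambda,R)A=(\gamma_1A_{23},\gamma_2A_{13},\gamma_3A_{12})
\end{equation}
with scalars $\gamma_i$. The quarter-turn about $e_3$ changes the sign of $A_{12}$ and fixes $\omega_3$. If it preserves $\Lambda$, then $\gamma_3=0$, and likewise for the other axes. A cubic lattice in standard position admits all three quarter-turns, so $\Gamma=0$.

Now let $\Lambda$ be non-cubic. By Lemma~\ref{le:design}, the matrix $T=\sum_{y\in\cM}y\otimes y$ is not a multiple of $\Id$. Choose $A\in\Sym_0(3)$ that does not commute with $T$. Then $\sum_{y\in\cM}Ay\otimes y=AT$ is not symmetric, which means that $\sum_{y\in\cM}y\wedge Ay\ne0$. By \eqref{eq:contact}, $\Gamma(\Lambda,R)A\ne0$ on some interval $(R_1,d/2)$. This function is analytic on $[0,d/2)$, including at $0$, and is not identically zero. Hence it has only finitely many zeros in $[0,R_1]$. \qed

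\subsection{Proof of the fourth item}

Fix $R=1/2$ and $V=v/\phi$. The assumption on $\phi$ means that $V>\sqrt3/2$. Let $\Lambda_a$ be the hexagonal lattice generated by
\[
ae_1,\qquad \tfrac a2(e_1+\sqrt3e_2),\qquad ce_3,\qquad\text{where }c=\frac{2V}{\sqrt3a^2}.
\]
It has a sixfold axis and so is not cubic. The particles are disjoint when $a>1$ and $c>1$, that is, for $a$ in a non-empty interval $(1,a_*)$.

Under the rotation by $\pi/3$ about $e_3$, the space $\Sym_0(3)$ splits into a line and two planes, with eigenvalues $1$, $e^{\pm i\pi/3}$ and $e^{\pm2i\pi/3}$. The last eigenvalues do not occur in $\R^3$, so $\Gamma$ vanishes on the second plane. It maps the line into $\R e_3$. The half-turn about $e_1$ acts trivially on the line and reverses $e_3$, so $\Gamma$ vanishes on the line too. The first plane is identified equivariantly with $e_3^\perp$ by $A\mapsto e_3\wedge Ae_3$, and only scalars commute with both rotations on $e_3^\perp$. Thus
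\[
\Gamma(\Lambda_a,R)A=\beta(a)\,e_3\wedge Ae_3
\]
with a continuous function $\beta$.

At each end of the interval, \eqref{eq:contact} applies with a fixed $\delta$. As $a\uparrow a_*$ we have $\cM=\{\pm e_3\}$, and the sum in \eqref{eq:contact} equals $2(\beta+1)\,e_3\wedge Ae_3$. So $\beta\to-1$. As $a\downarrow1$, the set $\cM$ is a regular hexagon in $e_3^\perp$, and the sum equals $3(\beta-1)\,e_3\wedge Ae_3$. So $\beta\to1$. Hence $\beta$ has a zero. \qed

\section{Proof of Theorem \ref{th:rect}}\label{sec:rect}

The direction of $\omega$ and the case $a_1=a_2$ are covered by \eqref{eq:ortho} and the lines after it. Item (i) follows from \eqref{eq:dilute} and Lemma~\ref{le:theta}, because $[A_0,L]=(L_1-L_2)W_{e_3}$.

For item (ii) we may assume $\Lambda=\ell\Z\times\Z^2$ with $\ell\ge2$. Then $\cM=\{\pm e_2,\pm e_3\}$ and the sum in \eqref{eq:contact} equals $2(\gamma-1)e_3$. This gives the limit at contact. Set
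\begin{equation}\label{eq:bc}
\lambda=L_1-L_2,\qquad b=\int_0^\infty t\,\partial_1^2\partial_2^2\vartheta_t(0)\dd t,\qquad c=\int_0^\infty\partial_1^2\partial_2^2\vartheta_t(0)\dd t.
\end{equation}
Let $P=\alpha\,e_1\otimes e_2+\beta\,e_2\otimes e_1$. By \eqref{eq:kernels} and the heat equation, $F(z)=P:\cK(z)P$ is biharmonic and $\Delta F(0)=(\alpha+\beta)^2c$. The mean of a biharmonic function $F(x-x')$ over $x,x'\in B_R$ is $F(0)+\frac{R^2}5\Delta F(0)$. So \eqref{eq:MR} and \eqref{eq:M0} give
\begin{equation}\label{eq:UP}
\begin{aligned}
\|\nabla U_P\|^2&=v\Big(\tfrac15|\sym P|^2+\tfrac13|\skw P|^2+v\,k_R(\alpha,\beta)\Big),\\
k_R(\alpha,\beta)&=\alpha^2L_2+\beta^2L_1-(\alpha+\beta)^2\big(b-\tfrac15R^2c\big).
\end{aligned}
\end{equation}
Lemma~\ref{le:sums} provides the bounds
\begin{equation}\label{eq:numbers}
\lambda>0.578,\qquad k_0(1,1)>0,\qquad k_R(1,1)\le\lambda+0.005,\qquad k_R(4,1)\le-0.51-9.1R^2.
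\end{equation}
By \eqref{eq:dilute}, $\gamma=\frac52\lambda v-\frac{25}4\lambda k_0(1,1)v^2+O(R^8)$, so the coefficient of $R^6$ is negative. It remains to prove that $\gamma>0$.

\subsection{Positivity for $R\le2/5$}

Let $u=U_\tau$ be the solution of \eqref{eq:u} with $A=A_0$. Since the mean of $\tau$ is symmetric, its energy is $\cE=\|\nabla u\|^2=\int_{B_R}\tau:A_0\dd x$. With the notation $\nabla^\perp=(\partial_2,-\partial_1,0)$, identity \eqref{eq:exact} reads
\[
2\gamma=\int_{B_R}\tau:\nabla\nabla^\perp\cG\dd x.
\]
Write $\cG=\cG(0)-\frac12x\cdot Lx+h$. The quadratic term contributes to $\nabla\nabla^\perp\cG$ a constant matrix with symmetric part $\frac\lambda2A_0$. Let $\eta$ be the extension of $h|_{B_R}$ from Lemma~\ref{le:ext}. Then $\varphi=\nabla^\perp\eta$ is a test field, and \eqref{eq:Utau} gives
\begin{equation}\label{eq:split}
2\gamma=\frac\lambda2\cE+\int_{\T_\Lambda}\nabla u:\nabla\varphi\dd x,\qquad \|\nabla\varphi\|^2\le\|\nabla^2\eta\|^2=\|\Delta\eta\|^2\le7.6R^3.
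\end{equation}

In $B_R$, the entries of $\nabla\varphi$ are harmonic and vanish at the origin, so they have mean zero. By \eqref{eq:Utau}, $\nabla\varphi$ is therefore orthogonal to $\nabla U_{A_0}$. Moreover $\int\nabla u:\nabla U_{A_0}=2v$. By \eqref{eq:UP}, the projection of $\nabla u$ onto $\nabla U_{A_0}$ has the squared norm
\[
\cE_0=\frac{4v}{\frac25+v\,k_R(1,1)}.
\]
Write $\cE=\cE_0+s^2$ with $s\geq0$. Then \eqref{eq:split} implies
\[
2\gamma\ge\frac\lambda2(\cE_0+s^2)-s\|\nabla\varphi\|\ge\frac{\lambda^2\cE_0-\|\nabla\varphi\|^2}{2\lambda},
\]
so that no estimate of $s$ is needed. We have $v<0.269$, and $\lambda^2/(0.4+v(\lambda+0.005))$ increases with $\lambda$. Thus \eqref{eq:numbers} yields
\[
\lambda^2\cE_0\ge\frac{16\pi}3\cdot\frac{0.578^2}{0.4+0.269\cdot0.583}\,R^3>10R^3.
\]
Hence $\gamma>0$.

\subsection{Positivity for $R\ge2/5$}

Let $G_1=e_1\otimes e_2$ and $G_2=e_2\otimes e_1$. Then $A_0=G_1+G_2$ and $W_{e_3}=G_2-G_1$. By \eqref{eq:torque},
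\[
\gamma\,E(W_{e_3},W_{e_3})=E(G_1,G_1)-E(G_2,G_2).
\]

To bound the first energy from below, take $P=4G_1+G_2$. Then $\int\nabla u_{G_1}:\nabla U_P=4v$. By \eqref{eq:UP} and \eqref{eq:numbers}, $\|\nabla U_P\|^2\le v(4-1.96v)$. The Cauchy--Schwarz inequality gives
\[
E(G_1,G_1)\ge\frac{4v}{1-0.49v}.
\]

To bound the second energy from above, we replace the ball by a cylinder with axis $e_2$. With $\rho^2=x_1^2+x_3^2$, set
\[
f=x_1\ \text{ for }\rho\le R,\qquad f=\frac{R^2(\rho^{-2}-1)}{1-R^2}\,x_1\ \text{ for }R\le\rho\le1,\qquad f=0\ \text{ for }\rho\ge1.
\]
This function is even in $x_3$ and vanishes for $|x_1|\ge\ell/2$. Its restriction to the centred period cell therefore defines an element of $H^1(\T_\Lambda)$. The field $fe_2$ is divergence-free and equals $G_2x$ in $B_R$. Hence
\[
E(G_2,G_2)\le\int_{\R^2}|\nabla f|^2\dd x_1\dd x_3=\frac{2\pi R^2}{1-R^2}.
\]
Combining the two bounds,
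\[
\frac{E(G_1,G_1)}{E(G_2,G_2)}\ge\frac{8R(1-R^2)}{3(1-0.49v)}.
\]
The right-hand side increases on $[2/5,1/2]$, and at $R=2/5$ it exceeds $0.896/0.87>1$. Hence $\gamma>0$. \qed

\section{Auxiliary results}

Lattices with the property in the first lemma are called strongly eutactic \cite{Mar}. Their classification in dimension three is known, and we include a proof for completeness.

\begin{lem}\label{le:design}
If $\sum_{y\in\cM}y\otimes y$ is a multiple of $\Id$, then $\Lambda$ is cubic.
\end{lem}

\begin{proof}
Let $d=1$ and $\cM=\{\pm y_1,\dots,\pm y_s\}$. Then $\sum_iy_i\otimes y_i=\frac s3\Id$. In particular $s\ge3$, and
\begin{equation}\label{eq:frame}
\sum_{j\ne i}(y_i\cdot y_j)^2=\frac s3-1\qquad\text{for every }i.
\end{equation}
Any three independent $y_i$ form a basis of $\Lambda$. Indeed, successive rounding of coordinates shows that every point lies within $\sqrt3/2<1$ of the lattice they generate.

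Non-zero vectors of $2\Lambda$ have squared length at least $4$. The vectors $y_i\pm y_j$ have mean squared length $2$, so the $y_i$ represent distinct non-zero classes of $\Lambda/2\Lambda$. Thus $s\le7$. Call three distinct non-zero classes with sum zero a \emph{triple}. If $y_i,y_j,y_k$ represent a triple, the vectors $y_i\pm y_j\pm y_k\in2\Lambda$ have mean squared length $3$. One of them must vanish, so the three mutual scalar products are $\pm\frac12$.

Suppose $s\ge5$. Choose two non-zero classes which include all unrepresented ones. Their sum belongs to two represented triples, so \eqref{eq:frame} gives $s\ge6$. If $s=7$, the left-hand side of \eqref{eq:frame} is $\frac32\ne\frac43$. Hence $s=6$. Each $y_i$ then belongs to two represented triples, and by \eqref{eq:frame} it is orthogonal to the remaining vector. After relabelling and changing signs, $y_1\cdot y_2=0$ and $y_1\cdot y_3=y_2\cdot y_3=\frac12$. These are the scalar products of a basis of the face-centred cubic lattice.

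If $s=4$, no three of the vectors are coplanar, since a unit normal $n$ would give $\frac43=\sum(y_i\cdot n)^2\le1$. So any three form a basis, and we can choose signs such that $\sum y_i=0$. Let $Y$ have the columns $y_1,y_2,y_3$ and let $J$ be the matrix with all entries $1$. Then $Y(\Id+J)Y^\top=\frac43\Id$, whence $Y^\top Y=\frac43\Id-\frac13J$. This is a Gram matrix of the body-centred cubic lattice.

If $s=3$, the basis is orthonormal by \eqref{eq:frame}.
\end{proof}

\begin{lem}\label{le:theta}
For $\Lambda=a_1\Z\times a_2\Z\times a_3\Z$, the difference $L_i-L_j$ has the sign of $a_i-a_j$. Every element of $\Sym_0(3)$ is the trace-free part of $L$ for some lattice with $V=1$.
\end{lem}

\begin{proof}
Let $\theta(s)=\sum_{n\in\Z}e^{-\pi n^2s}$ and $\mu(s)=-s\theta'(s)/\theta(s)>0$. The function $\mu$ is strictly decreasing \cite{FS}, which can be seen as follows. Jacobi's identity gives $\mu(s)+\mu(1/s)=\frac12$, so it suffices to consider $s\ge1$. Let $X=\pi n^2s$, where $n\in\Z$ has probability $e^{-\pi n^2s}/\theta(s)$. Then $\mu=\mathbb EX$ and $X^2\ge\pi X$. Hence
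\[
s\mu'=\mu+\mu^2-\mathbb EX^2\le(\tfrac32-\pi)\mu<0.
\]
The kernel $\Theta_t$ is a product of one-dimensional kernels, and $\nabla^2g_t(0)$ is a multiple of $\Id$. Therefore
\begin{equation}\label{eq:LiLj}
L_i-L_j=\int_0^\infty\Theta_t(0)\Big(\mu\Big(\frac{4\pi t}{a_i^2}\Big)-\mu\Big(\frac{4\pi t}{a_j^2}\Big)\Big)\frac{\dd t}t.
\end{equation}
This proves the first assertion.

Now let $a_i=e^{s_i}$ with $s$ in the plane $s_1+s_2+s_3=0$. The map $F(s)=(L_i+\frac13)_i$ sends this plane continuously to itself. For $s\ne0$,
\[
s\cdot F(s)=\tfrac13\sum_{i<j}(s_i-s_j)(L_i-L_j)>0.
\]
Let $a_i$ be the largest and $a_j$ the smallest period. We restrict \eqref{eq:LiLj} to $a_j^2\le t\le2a_j^2$ and use $\Theta_t\ge g_t$. For large $|s|$ this bounds $L_i-L_j$ below by a positive multiple of $a_j^{-3}$. So $|F(s)|\to\infty$ as $|s|\to\infty$, and $F$ has winding number one on circles about the origin. Hence $F$ is onto. Finally, rotating the lattice conjugates $L$.
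\end{proof}

In the last two lemmas, $\Lambda=\ell\Z\times\Z^2$ with $\ell\ge2$. We use the classical formula $Z_s:=\sum_{y\in\Z^2\setminus\{0\}}|y|^{-s}=4\zeta(s/2)\beta(s/2)$, with the Riemann zeta and Dirichlet beta functions, and the values
\[
9.0336<Z_3<9.0337,\qquad 5.0902<Z_5<5.0903.
\]
The symbol $\sum_{m,k}$ denotes summation over $m\ge1$ and $k=(k_2,k_3)\in2\pi\Z^2\setminus\{0\}$, and $\kappa=|k|$.

\begin{lem}\label{le:sums}
The constants in \eqref{eq:bc} satisfy
\[
L_2=-\frac{Z_3}{8\pi}+\eps_1,\quad \lambda=\frac{3Z_3}{8\pi}-\frac1\ell-3\eps_1,\quad b=-\frac{Z_3}{16\pi}-\eps_2,\quad c=-\frac{9Z_5}{8\pi}-\eps_3,
\]
with $0<\eps_1<10^{-4}$, $0<\eps_2<10^{-3}$ and $\eps_3>0$. In particular \eqref{eq:numbers} holds.
\end{lem}

\begin{proof}
We split $\vartheta_t$ into the layers $y_1=m\ell$. In the layer $y_1=0$ we may integrate in $t$ term by term. A point $y$ of this layer contributes to $L_2$, $b$ and $c$ the values at $y$ of
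\[
-\partial_2^2\frac1{4\pi|x|},\qquad-\partial_1^2\partial_2^2\frac{|x|}{8\pi},\qquad\partial_1^2\partial_2^2\frac1{4\pi|x|},
\]
respectively. With $n=y/|y|$, these are
\[
\frac{1-3n_2^2}{4\pi|y|^3},\qquad\frac{1-3n_2^2}{8\pi|y|^3},\qquad\frac{3-15n_2^2}{4\pi|y|^5}.
\]
By symmetry we can replace $n_2^2$ by $\frac12$ in the sums. This gives the main terms.

We expand the other layers in Fourier series in $(x_2,x_3)$. The derivative $\partial_2^2$ removes the mode $k=0$. At distance $s>0$ from a layer, the $t$-integrals of a mode with the weights $1$ and $t$ are $e^{-\kappa s}/(2\kappa)$ and $(1+\kappa s)e^{-\kappa s}/(4\kappa^3)$. We differentiate and replace $k_2^2$ by $\kappa^2/2$ to obtain
\[
\eps_1=\frac12\sum_{m,k}\kappa e^{-\kappa m\ell},\quad \eps_2=\frac14\sum_{m,k}\kappa(\kappa m\ell-1)e^{-\kappa m\ell},\quad \eps_3=\frac12\sum_{m,k}\kappa^3e^{-\kappa m\ell}.
\]
All terms are positive and decrease with $\ell$. For $\ell=2$, the four terms with $m=1$ and $\kappa=2\pi$ contribute less than $4.4\cdot10^{-5}$ to $\eps_1$ and less than $2.6\cdot10^{-4}$ to $\eps_2$. In all other terms the exponential is below $2\cdot10^{-8}$, and together they add less than $10^{-5}$.

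Since $L_2=L_3$ and $\tr L=-1/\ell$, we have $L_1=-2L_2-1/\ell$. This gives the formula for $\lambda$, as well as
\begin{align*}
k_R(1,1)&=\lambda+2\eps_1+4\eps_2+\tfrac45R^2c,\\
k_R(4,1)&=-\frac{3Z_3}{16\pi}-\frac1\ell+14\eps_1+25\eps_2+5R^2c.
\end{align*}
Now \eqref{eq:numbers} follows from $3Z_3/(8\pi)>1.0783$ and $c<-1.82$.
\end{proof}

\begin{lem}\label{le:ext}
Let $h=\cG-\cG(0)+\frac12x\cdot Lx$ and $R\le2/5$. There is $\eta\in H^2_0(B_{1/2})$ such that $\eta=h$ in $B_R$ and $\|\Delta\eta\|^2\le7.6R^3$.
\end{lem}

\begin{proof}
The function $h$ is even and harmonic in $B_1$, and has no Taylor terms of degree at most two. Thus $h=\sum h_n$ over even $n\ge4$, where $h_n$ is a homogeneous harmonic polynomial of degree $n$. We first show that
\begin{equation}\label{eq:hn}
\|h_4\|_{L^2(\S^2)}\le0.32,\qquad \|h_n\|_{L^2(\S^2)}\le0.41\quad(n\ge6).
\end{equation}
Derivatives of $\cG$ of order at least four are absolutely convergent sums of the corresponding derivatives of $1/(4\pi|x-y|)$. In terms of Legendre polynomials, this gives on $\S^2$
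\[
h_n(x)=\frac1{4\pi}\sum_{y\in\Lambda\setminus\{0\}}\frac{P_n(x\cdot y/|y|)}{|y|^{n+1}}.
\]

By Poisson summation, the layers $y_1\ne0$ contribute the Taylor term of degree $n$ of the harmonic function
\[
\sum_{m,k}\kappa^{-1}e^{-\kappa m\ell}\cosh(\kappa x_1)\,e^{i(k_2x_2+k_3x_3)},\qquad |x_1|<\ell.
\]
On $\S^2$ this function is bounded by $\sum_{m,k}\kappa^{-1}e^{-(2m-1)\kappa}<0.0013$. Its Taylor terms are orthogonal in $L^2(\S^2)$, so each has norm less than $0.005$.

By the triangle inequality, the layer $y_1=0$ contributes a function of norm at most $Z_5/\sqrt{4\pi(2n+1)}$. This is less than $0.4$ for $n\ge6$. For $n=4$ we use the addition theorem and $64P_4(\cos\alpha)=9+20\cos2\alpha+35\cos4\alpha$. By the symmetries of $\Z^2$, the squared norm equals
\[
\frac{9Z_5^2+35S^2}{64\cdot36\pi},\qquad S=\sum_{y\in\Z^2\setminus\{0\}}\frac{\cos(4\arg y)}{|y|^5}.
\]
The points with $|y|=1$ contribute $4$ to $S$, and those with $|y|=\sqrt2$ contribute $-1/\sqrt2$. Hence $|S|\le Z_5-\sqrt2$, and the norm is less than $0.313$. This proves \eqref{eq:hn}.

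Next we extend each $h_n$. Let $t=5/4$. In $L^2((1,t),r^2\dd r)$, the squared distance from $r^{-n-1}$ to the line spanned by $r^n$ is $\delta_n/(2n-1)$, where
\[
\delta_n=1-t^{1-2n}-\frac{(2n-1)(2n+3)(t^2-1)^2}{4(t^{2n+3}-1)}.
\]
So there is a function $\rho_n$, supported in $[1,t]$, with
\[
\int\rho_nr^{n+2}\dd r=0,\qquad\int\rho_nr^{1-n}\dd r=2n+1,\qquad\int\rho_n^2r^2\dd r=\frac{(2n+1)^2(2n-1)}{\delta_n}.
\]
Let $\eta_n$ be the Newtonian potential of $\rho_n(|x|)h_n(x/|x|)$. By the first two identities, $\eta_n=0$ outside $B_t$ and $\eta_n=h_n$ in $B_1$.

Set $\eta(x)=\sum_nR^n\eta_n(x/R)$. This function equals $h$ in $B_R$ and vanishes outside $B_{tR}\subset B_{1/2}$. By orthogonality,
\[
R^{-3}\|\Delta\eta\|^2=\sum_n\frac{(2n+1)^2(2n-1)}{\delta_n}R^{2n-4}\|h_n\|_{L^2(\S^2)}^2.
\]
We have $\delta_4>0.21$ and $\delta_6>0.43$. The sequence $\delta_n$ increases along even $n\ge6$, because $(2n+7)/(2n-1)<t^4$ there. For $R\le2/5$, the sum of $(2n+1)^2(2n-1)R^{2n-4}$ over even $n\ge6$ is at most $1.219+0.073+0.004+\dots<1.3$. With \eqref{eq:hn} we conclude that the series for $\eta$ converges in $H^2_0(B_{1/2})$ and that
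\[
R^{-3}\|\Delta\eta\|^2\le\frac{567\cdot0.4^4\cdot0.32^2}{0.21}+\frac{1.3\cdot0.41^2}{0.43}<7.6.\qedhere
\]
\end{proof}

\end{document}
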